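# A short proof of universality for sparse random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wood proved that the asymptotic eigenvalue distribution of a deterministic matrix plus an i.i.d. random matrix is unaffected if each random entry is kept only with probability $n^{-1+\alpha}$ and then rescaled. We give a short proof of this theorem under its original hypotheses. The proof compares two determinants one row at a time and never studies the limiting distribution of the singular values. Apart from textbook facts, it quotes only the classical Littlewood–Offord lemma. It also allows the probability to be as small as $(\log n)^{16}/n$.

## 1. Introduction

The *empirical spectral distribution* (ESD) of an $n$ by $n$ complex matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$ is the measure
$$\mu_A:=\frac1n\sum_{i=1}^n\delta_{\lambda_i}.$$
We are interested in how $\mu_A$ depends on the law of the entries when $A$ is large and random.

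### 1.1. Background: Universality for dense and sparse matrices

**Definition 1.1 (Sparse ensemble).** Let $x$ be a complex random variable with mean zero and variance one, not depending on $n$, and let $\rho=\rho_n\in(0,1]$. The *$(x,\rho)$ ensemble* is the $n$ by $n$ matrix whose entries are i.i.d. copies of $\mathbb I_\rho x/\sqrt\rho$, where $\mathbb I_\rho$ is a Bernoulli($\rho$) variable independent of $x$.

For $\rho=1$, Tao and Vu [17] showed that the asymptotic ESD does not depend on $x$, even after a deterministic matrix is added. Wood extended this to sparse matrices. Below, $\|M\|_2$ is the Hilbert–Schmidt norm.

**Theorem 1.2 (Sparse universality principle [18, Theorem 1.5]).** *Fix $0<\alpha\le1$. Let $X_n$ be the $(x,n^{-1+\alpha})$ ensemble and $Y_n$ the $(x,1)$ ensemble. Let $M_n$ be deterministic, with*
$$\sup_n n^{-2}\|M_n\|_2^2<\infty. \tag{1}$$
*Then $\mu_{(M_n+X_n)/\sqrt n}-\mu_{(M_n+Y_n)/\sqrt n}\to0$ in probability.*

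The proof in [18] has three main ingredients:

- a least singular value bound from [16], which rests on inverse Littlewood–Offord theory;
- Talagrand's inequality, applied after truncation and conditioning;
- a comparison of singular value distributions through resolvents and a complex form of Chatterjee's invariance theorem [3].

Later work reached much sparser matrices when $M_n=0$. See Basak and Rudelson [1], Rudelson and Tikhomirov [13], and the considerably shorter proof of Sah, Sahasrabudhe and Sawhney [15]. These papers treat scalar or special diagonal shifts, and each has a separate step for the limiting singular value distribution. The recent second-moment method of Han and Song [7] allows diagonal shifts and requires an entry law without atoms. None of these results contains Theorem 1.2.

### 1.2. The result and the method

**Theorem 1.3 (Universality at polylogarithmic sparsity).** *Let $X_n$ be the $(x,\rho)$ ensemble and $Y_n$ the $(y,\rho')$ ensemble, with any joint distribution. Suppose that $n\rho,\,n\rho'\ge\log^{16}n$ for all large $n$. Let $M_n$ be deterministic and satisfy (1), and put $A_n:=M_n+X_n$ and $B_n:=M_n+Y_n$. Then $\mu_{A_n/\sqrt n}-\mu_{B_n/\sqrt n}\to0$ in probability.*

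Theorem 1.2 is the case $y=x$, $\rho=n^{-1+\alpha}$, $\rho'=1$. Theorem 1.3 also lets $\alpha$ tend to zero, as asked in [18, Remark 1.10]. Taking $M_n=0$, $\rho'=1$ and $y$ complex Gaussian gives the sparse circular law, by Mehta's result for the Gaussian case [10].

As in [17, 18], we compare determinants, written as products of distances. Each of the three ingredients above is replaced by an elementary argument.

1. We exchange the first $(1-\delta)n$ rows one at a time. An exchange multiplies the volume spanned by these rows by a ratio of two distances to the *same* subspace. A variance computation shows that these ratios are close to one on average. No resolvents or singular value distributions are needed.
2. The distance from a row to a subspace of codimension $k$ is typically at least of order $\sqrt k$. The weaker bound $ck/\sqrt n$ is enough, and it follows from a greedy Gram–Schmidt procedure.
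3. For the last few rows, it is enough that the least singular value exceed $e^{-C\log^2n}$. This follows from a union bound over integer vectors and the Littlewood–Offord lemma.

These steps have precedents. The closest is the work of Nguyen and Vu [11], who exchanged rows inside a volume to prove the circular law for sign matrices with prescribed row sums. They controlled the distances with Talagrand's inequality. Rows are also exchanged in [7]. Yaskov [19] showed that a weak law for quadratic forms suffices for universality of sample covariance matrices. Step 2 is a quantitative form of an argument of Odlyzko [12].

Step 3 uses the "invertibility via distance" method of Rudelson and Vershynin [14], which Bordenave and Chafaï [2] applied to dense shifted matrices without inverse theorems. Multiscale treatments of nearly sparse vectors appear in [1, 6], and pigeonholing over scales followed by rounding appears in [16]. What is new here is that crude forms of these ideas suffice for the whole theorem, with sparse entries, only two moments and an arbitrary $M_n$.

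### 1.3. Further directions

We have not optimized the exponent $16$, and we do not address almost sure convergence. It would be interesting to know whether $n\rho\to\infty$ suffices for general $M_n$, as it does for $M_n=0$ [13, 15].

### 1.4. Conventions and notation

As in [18], $\mu_n-\mu_n'\to0$ in probability means that $\int f\,d\mu_n-\int f\,d\mu'_n\to0$ in probability for every smooth, compactly supported $f$.

We take $n$ large and drop it from subscripts. The rows of $A$, $B$, $M$ are $a_i$, $b_i$, $m_i\in\mathbb C^n$. The Euclidean norm is $\|\cdot\|$, and $\sigma_n$ is the least singular value. Constants may depend on $x$, $y$ and the supremum in (1). Everything proved for $A$ holds for $B$ with $\rho'$ in place of $\rho$.

Two facts will be used repeatedly. First,
$$\mathbb E\|A\|_2^2=\|M\|_2^2+n^2=O(n^2). \tag{2}$$
Second, since $x$ and $y$ are not constant, there is $\beta\in(0,1)$ such that $\Pr(|x-\zeta|\ge\beta)\ge\beta$ for all $\zeta\in\mathbb C$, and likewise for $y$. (Take small discs around two points of the support. Every $\zeta$ is far from one of them.) Hence every entry of $A$ satisfies
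$$\Pr\big(|A_{ij}-\zeta|\ge\beta/\sqrt\rho\big)\ge\beta\rho\qquad\text{for all }\zeta\in\mathbb C. \tag{3}$$

### 1.5. Paper outline

Section 2 reduces Theorem 1.3 to a comparison of determinants, and Section 3 splits that comparison into two lemmas. Section 4 treats the last $\delta n$ rows. Section 5 treats the remaining rows by exchange.

## 2. Proof of Theorem 1.3

By comparing both $X$ and $Y$ with a copy of $Y$ that is independent of them, we may assume from now on that $X$ and $Y$ are independent.

**Proposition 2.1.** *Under the hypotheses of Theorem 1.3, $A$ and $B$ are invertible with probability $1-o(1)$, and*
$$\frac1n\log|\det A|-\frac1n\log|\det B|\to0\quad\text{in probability.}$$

The passage from determinants to ESDs is the replacement principle of Tao and Vu [17], which goes back to Girko [5]. We include the short argument.

*Proof of Theorem 1.3.* Put
$$U_A(z):=\int\log|z-\lambda|\,d\mu_{A/\sqrt n}(\lambda)=\frac1n\log|\det(A-z\sqrt n\,I)|-\frac12\log n .$$
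For fixed $z$, the matrix $M-z\sqrt n\,I$ also satisfies (1). So Proposition 2.1 gives $U_A(z)-U_B(z)\to0$ in probability.

Let $f$ be smooth and supported in a disc $D$. We have $\int_D\log^2|z-\lambda|\,dz\le C_D(1+|\lambda|^2)$, where $dz$ is area measure. By Jensen's inequality, Schur's inequality $\sum|\lambda_i(A)|^2\le\|A\|_2^2$, and (2),
$$\mathbb E\int_DU_A^2\,dz\le C_D\big(1+n^{-2}\,\mathbb E\|A\|_2^2\big)=O(1),$$
and likewise for $B$. Thus, for the finite measure $\Pr\otimes\,dz$ with $z\in D$, the function $U_A-U_B$ is bounded in $L^2$ and tends to zero in measure. It therefore tends to zero in $L^1$. The theorem now follows from Green's formula
$$\int f\,d\mu_{A/\sqrt n}-\int f\,d\mu_{B/\sqrt n}=\frac1{2\pi}\int_D\Delta f\,(U_A-U_B)\,dz.\qquad\square$$

## 3. Proof of Proposition 2.1

Define
$$d_i(A):=n^{-1/2}\operatorname{dist}\big(a_i,\operatorname{Span}(a_1,\dots,a_{i-1})\big),$$
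so that $|\det(A/\sqrt n)|=\prod_i d_i(A)$. Fix $0<\delta<1/2$ and put $r:=n-\lceil\delta n\rceil$.

**Lemma 3.1 (High-dimensional contribution).** *There is an event $\mathcal G$ of probability $1-o(1)$ on which $A$ is invertible, and for which*
$$\mathbb E\bigg[\mathbf 1_{\mathcal G}\,\Big|\frac1n\sum_{i>r}\log d_i(A)\Big|\bigg]\le C\sqrt\delta+o(1).$$
*Here $C$ does not depend on $\delta$.*

**Lemma 3.2 (Low-dimensional contribution).** *We have*
$$\frac1n\sum_{i\le r}\big(\log d_i(A)-\log d_i(B)\big)\to0\quad\text{in probability.}$$

Apply Lemma 3.1 to both $A$ and $B$. With Markov's inequality and Lemma 3.2, this gives, for every $\varepsilon>0$,
$$\limsup_{n\to\infty}\Pr\Big(\frac1n\big|\log|\det A|-\log|\det B|\big|>3\varepsilon\Big)\le\frac{2C\sqrt\delta}{\varepsilon}.$$
Letting $\delta\to0$ proves Proposition 2.1. $\square$

## 4. Proof of Lemma 3.1

Set
$$c:=\beta^2/8,\qquad h:=\lceil n/\log^3n\rceil,\qquad L:=\lceil\log_2n\rceil,\qquad \tau:=n^{-3(L+1)}.$$
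Note that $\log(1/\tau)=O(\log^2n)$ and $\rho h\ge\log^{13}n$. We use two lower bounds, proved in Sections 4.1 and 4.2.

**Proposition 4.1 (Distance to a subspace).** *Let $a$ be a row of $A$, and let $H\subset\mathbb C^n$ be a deterministic subspace of codimension at least $k$, where $1\le k\le n$. Then*
$$\Pr\big(\operatorname{dist}(a,H)\le ck/\sqrt n\big)\le e^{-c\rho k}.$$

**Proposition 4.2 (Least singular value).** *With probability $1-o(1)$, we have $\sigma_n(A)>\tau^3$.*

*Proof of Lemma 3.1.* Let $\mathcal G$ be the event that $\sigma_n(A)>\tau^3$ and that $d_{n-k+1}(A)\ge ck/n$ for all $h\le k\le n$. Apply Proposition 4.1 to row $n-k+1$, conditionally on the earlier rows. Together with Proposition 4.2, this gives $\Pr(\mathcal G^c)\le o(1)+ne^{-c\rho h}=o(1)$.

On $\mathcal G$, every $d_i(A)$ is at least $\sigma_n(A)/\sqrt n\ge e^{-O(\log^2n)}$. We use this bound only for $k<h$. Writing $q=\lceil\delta n\rceil$ and using $q!\ge(q/e)^q$, we obtain on $\mathcal G$
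$$\frac1n\sum_{i>r}\log d_i(A)\ge\frac1n\sum_{k=1}^q\log\frac{ck}n-O\Big(\frac{h\log^2n}n\Big)\ge-\delta\log\frac e{c\delta}-o(1).$$
In the other direction, $\log d_i(A)\le\|a_i\|/\sqrt n$, so Cauchy–Schwarz gives
$$\frac1n\sum_{i>r}\log d_i(A)\le\sqrt{\frac qn}\cdot\frac{\|A\|_2}n .$$
The lemma follows from (2) and $\delta\log(e/(c\delta))=O(\sqrt\delta)$. $\square$

### 4.1. Proof of Proposition 4.1

Put $H_0:=H$ and $q:=\lceil k/2\rceil$. For $l=1,\dots,q$, choose a standard basis vector $e_{j_l}$ as far as possible from $H_{l-1}$, and put $H_l:=H_{l-1}+\mathbb Ce_{j_l}$. Since
$$\sum_j\operatorname{dist}(e_j,H_{l-1})^2=\operatorname{codim}H_{l-1}\ge k/2,$$
the chosen vector is at distance at least $\sqrt{k/(2n)}$ from $H_{l-1}$. In particular, the indices $j_l$ are distinct.

Let $u_l$ be a unit vector in $H_l$ orthogonal to $H_{l-1}$. The $u_l$ are orthonormal and orthogonal to $H$. Moreover, $u_l$ vanishes in the coordinates $j_1,\dots,j_{l-1}$, and its coordinate $j_l$ has modulus at least $\sqrt{k/(2n)}$.

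Expose first the coordinates of $a$ outside $\{j_1,\dots,j_q\}$. Then expose the coordinates $j_q,j_{q-1},\dots,j_1$, in this order. Coordinate $j_l$ is the last one exposed on which $\langle a,u_l\rangle$ depends. By (3), whatever has been exposed before it, the event
$$|\langle a,u_l\rangle|^2\ge\frac{\beta^2k}{2n\rho}$$
has conditional probability at least $\beta\rho$.

Let $N$ be the number of these $q$ events that occur. Successive conditioning gives $\mathbb E\,2^{-N}\le(1-\beta\rho/2)^q\le e^{-\beta\rho k/4}$. By Markov's inequality,
$$\Pr(N\le\beta\rho k/8)\le e^{-\beta\rho k/8}\le e^{-c\rho k}.$$
When $N>\beta\rho k/8$, Bessel's inequality gives
$$\operatorname{dist}(a,H)^2\ge\sum_l|\langle a,u_l\rangle|^2>\frac{\beta^3k^2}{16n}\ge\frac{c^2k^2}n.\qquad\square$$

### 4.2. Proof of Proposition 4.2

We quote the Littlewood–Offord lemma, due to Erdős [4] for real numbers and to Katona [8] and Kleitman [9] for complex numbers.

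**Theorem 4.3 (Littlewood–Offord lemma).** *Let $z_1,\dots,z_N\in\mathbb C$ have modulus at least $R>0$, and let $\epsilon_1,\dots,\epsilon_N$ be independent uniform signs. Then $\sum\epsilon_jz_j$ lies in any given open disc of radius $R$ with probability at most $2^{-N}\binom N{\lfloor N/2\rfloor}\le(N+1)^{-1/2}$.*

**Lemma 4.4 (Small ball bound).** *If the deterministic vector $v$ has at least $s$ coordinates of modulus at least $t>0$, then for every $i$,*
$$\Pr\big(|(Av)_i|<\beta t/2\big)\le(1+\beta\rho s/2)^{-1/4}.$$

*Proof.* Let $A'$ be an independent copy of $A$, and put $z_j:=(A_{ij}-A'_{ij})v_j$. The $z_j$ are independent and symmetric. So the square of the probability in question is at most
$$\Pr\Big(\Big|\sum_j z_j\Big|<\beta t\Big)=\Pr\Big(\Big|\sum_j\epsilon_jz_j\Big|<\beta t\Big),$$
where the $\epsilon_j$ are fresh uniform signs.

Fix $s$ indices with $|v_j|\ge t$, and let $N$ count those for which $|A_{ij}-A_{ij}'|\ge\beta$. By (3), $N$ is binomial with $s$ trials and success probability $p\ge\beta\rho$. Condition on $A$, $A'$ and the signs of all uncounted indices. Theorem 4.3 then bounds the last probability by $\mathbb E(N+1)^{-1/2}\le(\mathbb E(N+1)^{-1})^{1/2}$. Finally,
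$$\mathbb E\frac1{N+1}=\int_0^1(1-p\theta)^s\,d\theta\le\int_0^1\frac{d\theta}{(1+ps\theta/2)^2}=\frac1{1+ps/2}.\qquad\square$$

Call a vector *spread* if at least $h$ of its coordinates have modulus at least $\tau$.

**Lemma 4.5 (Approximate null vectors are spread).** *With probability $1-o(1)$, every unit vector $v$ with $\|Av\|\le\tau$ is spread.*

*Proof.* For $1\le s<h$, let $\mathcal W_s$ be the set of vectors $w$ with Gaussian integer coordinates such that:

- every coordinate has modulus at most $1/\tau$;
- at most $2s$ coordinates are nonzero;
- at least $s$ coordinates have modulus at least $n^3/2$.

Then $|\mathcal W_s|\le(9n/\tau^2)^{2s}=e^{O(s\log^2n)}$. For fixed $w\in\mathcal W_s$, Lemma 4.4 and the independence of the rows give
$$\Pr\big(\|Aw\|<\beta n^3/4\big)\le(1+\beta\rho s/2)^{-n/4}\le e^{-\beta\min(n\rho s,\,n)/16}\le e^{-\beta s(\log^3n)/16}.$$
Here we used $\log(1+u)\ge\frac12\min(u,1)$, and then $n\rho\ge\log^3n$ and $s<n/\log^3n$. A union bound, together with (2) and Markov's inequality, shows that with probability $1-o(1)$,
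$$\|A\|_2\le n^2\qquad\text{and}\qquad\|Aw\|\ge\beta n^3/4\ \text{ for all }w\in\bigcup_{1\le s<h}\mathcal W_s. \tag{4}$$

Assume (4), and suppose that a unit vector $v$ with $\|Av\|\le\tau$ is not spread. Let $N_\ell$ be the number of $j$ with $|v_j|\ge n^{-3\ell}$. Then
$$1\le N_1\le\dots\le N_{L+1}<h\le2^L,$$
so $N_{\ell+1}\le2N_\ell$ for some $1\le\ell\le L$.

Form $w$ from $n^{3(\ell+1)}v$ by rounding all real and imaginary parts toward zero, to integers. The coordinates of $w$ have modulus at most $1/\tau$. At most $N_{\ell+1}$ of them are nonzero, and at least $N_\ell$ have modulus at least $n^3-\sqrt2$. Hence $w\in\mathcal W_s$ with $s=N_\ell$. But
$$\|Aw\|\le n^{3(\ell+1)}\|Av\|+\|A\|_2\sqrt{2n}\le1+\sqrt2\,n^{5/2}<\beta n^3/4,$$
which contradicts (4). $\square$

*Proof of Proposition 4.2.* For each $i$, choose a unit vector $v^{(i)}$ with $(Av^{(i)})_j=0$ for all $j\ne i$, as a measurable function of the rows other than $a_i$. Call $i$ *bad* if $v^{(i)}$ is spread and $|(Av^{(i)})_i|\le\tau^2$.

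Condition on the other rows and apply Lemma 4.4 with $s=h$ and $t=\tau$. Since $\tau^2<\beta\tau/2$, each $i$ is bad with probability at most $(\beta\rho h/2)^{-1/4}$. By Markov's inequality,
$$\Pr(\text{at least $h$ indices are bad})\le\frac nh\Big(\frac{\beta\rho h}2\Big)^{-1/4}=O\big((\log n)^{3-13/4}\big)=o(1).$$

The transpose $A^T$ satisfies the same hypotheses as $A$. So with probability $1-o(1)$, fewer than $h$ indices are bad and the conclusion of Lemma 4.5 holds for both $A$ and $A^T$.

Suppose that, on this event, $\|A^Tu\|\le\tau^3$ for some unit vector $u$. Then $u$ is spread. For each of the at least $h$ indices $i$ with $|u_i|\ge\tau$,
$$\|Av^{(i)}\|=|(Av^{(i)})_i|=\frac{|u^TAv^{(i)}|}{|u_i|}\le\tau^2.$$
Thus $v^{(i)}$ is spread and $i$ is bad. This gives $h$ bad indices, a contradiction. Hence $\sigma_n(A)=\sigma_n(A^T)>\tau^3$. $\square$

## 5. Proof of Lemma 3.2

The squared distance from a row to a subspace is close to a quantity that involves neither $x$ nor $\rho$.

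**Lemma 5.1 (Weak law for distances).** *There is a sequence $\eta_n\to0$ such that, for every $i$ and every deterministic subspace $H\subset\mathbb C^n$,*
$$\mathbb E\,\big|\operatorname{dist}(a_i,H)^2-\operatorname{dist}(m_i,H)^2-\operatorname{codim}H\big|\le2\|m_i\|+\eta_nn .$$

*Proof.* Write $a_i=m_i+\xi$, where $\xi_j=\mathbb I_jx_j/\sqrt\rho$. Let $P$ be the orthogonal projection onto $H^\perp$. The expression inside the absolute value equals
$$2\operatorname{Re}\langle\xi,Pm_i\rangle+\sum_{j<l}2\operatorname{Re}\big(P_{jl}\bar\xi_j\xi_l\big)+\sum_jP_{jj}\big(|\xi_j|^2-1\big).$$
The first term has $L^2$ norm at most $2\|m_i\|$. The summands of the second are orthogonal in $L^2$, so its second moment is at most $4\sum_{j<l}|P_{jl}|^2\le2\operatorname{tr}P\le2n$.

For the third term, put $T:=(n\rho)^{1/4}$ and split $|\xi_j|^2$ according to whether $|x_j|\le T$. The part with $|x_j|\le T$ has variance at most $T^2/\rho$. The other part has mean $\kappa_n:=\mathbb E|x|^2\mathbf 1_{\{|x|>T\}}$, which tends to zero. Center the two parts separately. Since $0\le P_{jj}\le1$, the third term has $L^1$ norm at most
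$$T\sqrt{n/\rho}+2n\kappa_n=n(T^{-1}+2\kappa_n).$$
So we may take $\eta_n:=\sqrt{2/n}+T^{-1}+2\kappa_n$. $\square$

*Proof of Lemma 3.2.* For $0\le i\le r$, let $V_i$ be the volume spanned by
$$a_1,\dots,a_i,\ b_{i+1},\dots,b_r,$$
that is, the square root of their Gram determinant. The quantity in the lemma is $\frac1n\log(V_r/V_0)$.

For $1\le i\le r$, put
$$H_i:=\operatorname{Span}(a_1,\dots,a_{i-1},b_{i+1},\dots,b_r),\qquad s_i:=\operatorname{dist}(a_i,H_i),\qquad t_i:=\operatorname{dist}(b_i,H_i).$$
The volumes $V_i$ and $V_{i-1}$ have a common base, and their heights are $s_i$ and $t_i$. Therefore
$$V_i\,t_i=V_{i-1}\,s_i. \tag{5}$$

The subspace $H_i$ is independent of $(a_i,b_i)$ and has codimension at least $\lceil\delta n\rceil$. Let $\mathcal E$ be the event that $B$ is invertible and $s_i,t_i\ge c\delta\sqrt n$ for all $i\le r$. By Propositions 4.1 and 4.2,
$$\Pr(\mathcal E^c)\le ne^{-c\delta n\rho}+ne^{-c\delta n\rho'}+o(1)=o(1).$$
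On $\mathcal E$ we have $V_0>0$, so (5) telescopes and gives
$$\Big|\log\frac{V_r}{V_0}\Big|\le\frac12\sum_{i\le r}\big|\log s_i^2-\log t_i^2\big|\le\frac1{2c^2\delta^2n}\sum_{i\le r}|s_i^2-t_i^2| .$$

Now condition on $H_i$ and apply Lemma 5.1 to $a_i$ and to $b_i$. Both applications have the same centering term, $\operatorname{dist}(m_i,H_i)^2+\operatorname{codim}H_i$. Hence
$$\mathbb E|s_i^2-t_i^2|\le4\|m_i\|+o(n),$$
uniformly in $i$. By (1), $\sum_i\|m_i\|\le\sqrt n\,\|M\|_2=O(n^{3/2})$. Therefore
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\,\frac1n\Big|\log\frac{V_r}{V_0}\Big|\Big]\le\frac{O(n^{3/2})+o(n^2)}{2c^2\delta^2n^2}\to0 .$$
This proves Lemma 3.2 and completes the proof of Theorem 1.3. $\square$
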